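\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\len}{\operatorname{len}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[A Bernstein recursion for Grassmannians]{A Bernstein recursion for the cohomology of Grassmannians and two conjectural bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a recursion for the relations in the cohomology ring of a Grassmannian, based on an operator of Bernstein type. Combining it with the recursion of Bravo and Lapointe for $k$-Schur functions, we disprove the two conjectures of the 2020 Polymath Jr.\ group on bases for the subalgebras generated in low degree. Each conjecture fails for a set of Grassmannians of density one.
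\end{abstract}

\maketitle

\section{Introduction}

The rational cohomology ring $R^{\ell,k}$ of the Grassmannian of $\ell$-planes in $\mathbb C^{k+\ell}$ is generated by the Chern classes $h_1,\dots,h_k$ of the quotient bundle. It is therefore filtered by the subalgebras $R^{\ell,k,m}$ generated by $h_1,\dots,h_m$. Reiner and Tudose \cite{RT} were led to this filtration by Hoffman's work \cite{H} on the endomorphisms of $R^{\ell,k}$ (recently completed by Lin \cite{Li}), and they conjectured a formula for its Hilbert series. The 2020 Polymath Jr.\ group \cite{P} rewrote that formula as the generating function of
\begin{equation}
P^{\ell,k,m}=\{\lambda : \lambda_1\le m,\ \lambda^{\omega(k)}\subseteq (k^\ell)\},
\end{equation}
where $\omega(k)$ denotes $k$-conjugation. They then conjectured that, for $1\le m\le\min(k,\ell)$, each of the families
\begin{equation}\label{families}
\{h_\lambda\}_{\lambda\in P^{\ell,k,m}}\qquad\text{and}\qquad
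\{s^{(\lambda_1)}_\lambda\}_{\lambda\in P^{\ell,k,m}}
\end{equation}
is a basis of $R^{\ell,k,m}$ \cite[Conjectures 1.2 and 1.3]{P}. The second family consists of $k$-Schur functions of varying levels. We call these two statements Conjecture H and Conjecture S. Xiong \cite{X} has now proved the Hilbert series formula, by an argument that depends on neither of them. To our knowledge, both have remained open.

Bernstein's operators $\sum_i(-1)^ih_{r+i}\,e_i^\perp$ add a first part to the index of a Schur function. Bravo and Lapointe \cite{BL} obtained an analog for $k$-Schur functions. Their idea is to keep the alternating shape of the operator, to replace the skewing operators by ones suited to the ring at hand, and to collapse the resulting sum by a sign-reversing involution.

In this article an operator of similar shape is applied to the relations of $R^{\ell,k}$. The skewing operator is $\partial=\partial/\partial h_k$, which does not descend to $R^{\ell,k}$. It does, however, link the members of a family of rings $R^{(\beta)}_\ell$ in which $R^{(1)}_\ell=R^{\ell,k}$. We construct operators
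\begin{equation}
B^{(\beta)}_N=\sum_{i\ge0}(-1)^i\,b_{i+1,\,N+(i+1)k}\;\partial^i
\end{equation}
that turn a relation of $R^{(\beta+1)}_{\ell-k}$ into a relation of $R^{(\beta)}_\ell$, adding a part $k$ to its leading monomial. Iterating gives isomorphisms
\begin{equation}\label{introrec}
R^{\ell,k}/F_j\;\cong\;R^{(j+1)}_{\ell-jk},
\end{equation}
where $F_j$ is spanned by the monomials of degree less than $j$ in $h_k$.

The main application is that Conjectures H and S are both false. For instance, the relation
\begin{equation}\label{rel35}
h_3^2+2h_3h_2h_1+h_2^3-5h_2^2h_1^2+2h_2h_1^4=0
\end{equation}
holds in $R^{3,5}$ and contradicts both. Requiring $k\le\ell$ rescues neither: Conjecture S fails in $R^{5,2}$, and \eqref{introrec} shows that Conjecture H fails in $R^{11,7}$. In fact the pairs $(\ell,k)$ for which either conjecture holds have density zero, and the span of either family can have arbitrarily large codimension.

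The recursion also has positive consequences. It gives a monomial basis and the Hilbert series of every quotient $R^{\ell,k}/F_j$. For $j=1$ this Hilbert series is part of Xiong's theorem, while for $j\ge2$ it concerns a finer filtration. We do not determine all the pairs for which the conjectures hold, and we do not give a replacement basis for every $m$.

\section{Definitions}

\subsection{Basic definitions}
We follow \cite{M} for partitions and symmetric functions. The number of parts of $\lambda$ is written $\len(\lambda)$, and $\hat\lambda$ is $\lambda$ with its first part deleted. The number of partitions of $i$ is $p(i)$. A partition is \emph{$m$-bounded} if $\lambda_1\le m$. The monomials $h_\lambda$ with $\lambda$ $m$-bounded form a basis of
\[
\Lambda^m=\QQ[h_1,\dots,h_m]=\QQ[e_1,\dots,e_m],
\]
which is graded by $\deg h_i=i$. The involution $\omega$ exchanges $h_i$ and $e_i$.

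The \emph{excess} of $h_\lambda$ is $|\lambda|-\len(\lambda)$. It is nonnegative and additive under products. A polynomial has excess at least $u$ if all of its monomials do. The coefficient of $z^N$ in a series $f$ is written $[z^N]f$.

\subsection{Cores and $k$-conjugation}
A \emph{$(k+1)$-core} is a partition with no hook of length $k+1$. Counting in each row the cells of hook length at most $k$ gives a bijection $\mathfrak p$ from $(k+1)$-cores to $k$-bounded partitions \cite{LM1}. Its inverse is denoted $\mathfrak c$. The \emph{$k$-conjugate} of $\lambda$ is $\lambda^{\omega(k)}=\mathfrak p(\mathfrak c(\lambda)')$, and $k$-conjugation is an involution that preserves size.

Let the \emph{width} $w(\lambda)$ be the first part of $\mathfrak c(\lambda)$. The last cell of any row of a $(k+1)$-core has hook length at most $k$, so $\mathfrak p$ preserves the number of rows. Hence $w(\lambda)=\len(\lambda^{\omega(k)})$. We set
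\[
P^{\ell,k}=\{\lambda : \lambda_1\le k,\ w(\lambda)\le\ell\}.
\]
The generating function of $P^{\ell,k}$ by size is $\qbin{k+\ell}{k}$. The following description of the width is known (compare the bounce paths of \cite{BMPS}).

\begin{lemma}\label{width}
If $\lambda$ is nonempty and $k$-bounded, then
\[
w(\lambda)=\lambda_1+w(\lambda_{k+2-\lambda_1},\lambda_{k+3-\lambda_1},\dots).
\]
In particular:
\begin{enumerate}
\item $w(\lambda)\ge\lambda_1$, with equality if and only if $\len(\lambda)\le k+1-\lambda_1$;
\item $w(\lambda)=k+w(\hat\lambda)$ if $\lambda_1=k$;
\item if $|\lambda|=k+1$, then $w(\lambda)=\lambda_1+1$ when $\lambda$ is a hook, and $w(\lambda)=\lambda_1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma=\mathfrak c(\lambda)$ and $t=\gamma_1-\lambda_1$. The cell $(1,t+1)$ has hook length $\lambda_1-1+\gamma'_{t+1}\le k$, so $\gamma_{k+2-\lambda_1}\le t$. If $t>0$, the cell $(1,t)$ has hook length $\lambda_1+\gamma'_t\ge k+2$, so $\gamma_{k+2-\lambda_1}\ge t$. Thus $t=\gamma_{k+2-\lambda_1}$. Deleting the first rows of $\gamma$ does not change the remaining hook lengths, and the formula follows. The three statements are immediate from it.
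\end{proof}

By (1), $P^{\ell,k}=P^{\ell,k,m}$ for $m=\min(k,\ell)$.

\subsection{$k$-Schur functions}
We use the $m$-Schur functions $s^{(m)}_\lambda$ at $t=1$, and we need the following facts from \cite{LM2}.

\begin{proposition}\label{kschur}
The $s^{(m)}_\lambda$, with $\lambda$ $m$-bounded, form a homogeneous basis of $\Lambda^m$. Moreover:
\begin{enumerate}
\item $s^{(m)}_\lambda-h_\lambda$ is a combination of the $h_\mu$ with $\mu$ larger than $\lambda$ in dominance order;
\item $\omega\, s^{(m)}_\lambda=s^{(m)}_{\lambda^{\omega(m)}}$.
\end{enumerate}
\end{proposition}

\subsection{The cohomology ring and its deformations}
Fix $k\ge1$ and put $H(z)=1+h_1z+\dots+h_kz^k$.

\begin{definition}
For an integer $\beta\ge1$, define $g^{(\beta)}_N\in\Lambda^k$ by
\[
H(z)^{-\beta}=\sum_{N\ge0}g^{(\beta)}_Nz^N .
\]
Let $I^{(\beta)}_\ell$ be the ideal generated by the $g^{(\beta)}_N$ with $N>\ell$, and let $R^{(\beta)}_\ell=\Lambda^k/I^{(\beta)}_\ell$. In particular $I^{(\beta)}_\ell=\Lambda^k$ if $\ell<0$.
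\end{definition}

Borel's presentation says that $R^{\ell,k}=R^{(1)}_\ell$, with degrees halved. The other rings are not new: they are the Jack deformations of $R^{\ell,k}$, and quotients by the tail of a power of $H(z)$ also occur in the study of Cherednik algebras \cite{G}.

\begin{lemma}\label{hilb}
For $\ell\ge0$, we have $\Hilb(R^{(\beta)}_\ell,q)=\qbin{k+\ell}{k}$. The monomials $h_\mu$ with $\mu\subseteq(k^\ell)$ form a basis of $R^{(\beta)}_\ell$.
\end{lemma}

\begin{proof}
Differentiating $H(z)^{-\beta}$ gives
\[
Ng^{(\beta)}_N=-\sum_{i=1}^k(N-i+\beta i)\,h_i\,g^{(\beta)}_{N-i},
\]
so $I^{(\beta)}_\ell$ is generated by $g^{(\beta)}_{\ell+1},\dots,g^{(\beta)}_{\ell+k}$. At a common complex zero of these, $H(z)^{-\beta}$ is a polynomial, which forces $H(z)=1$. They thus form a regular sequence, and this gives the Hilbert series.

Now write $h_i=e_i(y_1,\dots,y_k)$, and let $\mathsf P_\nu(y)$ be the Jack polynomials with parameter $1/\beta$ \cite[VI.10]{M}. They form a basis which is unitriangular, in dominance order, with respect to the monomial symmetric polynomials. Also, $g^{(\beta)}_N$ is a multiple of $\mathsf P_{(N)}$, and $e_i\mathsf P_\nu$ is a combination of the $\mathsf P_\kappa$ with $\kappa\supseteq\nu$. Hence $I^{(\beta)}_\ell$ lies in the span of the $\mathsf P_\nu$ with $\nu_1>\ell$. If $\mu\subseteq(k^\ell)$, then $h_\mu$ has degree at most $\ell$ in each $y_i$, so it lies in the span of the $\mathsf P_\nu$ with $\nu_1\le\ell$. These monomials are therefore independent in $R^{(\beta)}_\ell$, and their number is its dimension.
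\end{proof}

\section{Bernstein operators}

Bernstein's formula \cite{Z} for a Schur function is
\begin{equation}
s_\lambda=\sum_{i\ge0}(-1)^ih_{\lambda_1+i}\,e_i^\perp s_{\hat\lambda}.
\end{equation}
The main theorem of \cite{BL} states that, for $\lambda$ nonempty and $m$-bounded,
\begin{equation}\label{BL}
s^{(m)}_\lambda=\sum_{i=0}^{m-\lambda_1}(-1)^ih_{\lambda_1+i}\,e^\perp_{i,\lambda_1}s^{(m)}_{\hat\lambda}.
\end{equation}
Here $e^\perp_{0,\lambda_1}$ is the identity, and $e^\perp_{i,\lambda_1}s^{(m)}_{\hat\lambda}$ is the sum of the $s^{(m)}_\mu$ over certain $\mu$ for which $\hat\lambda/\mu$ is a vertical $i$-strip. We use \eqref{BL} through the following well-known consequences, in which $s^{(0)}_\emptyset=1$.

\begin{lemma}\label{conseq}
\hfill
\begin{enumerate}
\item If $\lambda_1=m$, then $s^{(m)}_\lambda=h_m\,s^{(m)}_{\hat\lambda}$.
\item $s^{(m)}_\lambda$ is a combination of monomials $h_\mu$ with $\len(\mu)\le\len(\lambda)$.
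\item The $s^{(\lambda_1)}_\lambda$ with $\lambda_1\le m$ form a basis of $\Lambda^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\lambda_1=m$, the sum \eqref{BL} has a single term, which gives (1). Statement (2) follows from \eqref{BL} by induction on $\len(\lambda)$. By (1), the $s^{(i)}_\lambda$ with $\lambda_1=i$ form a basis of $h_i\Lambda^i$. Since $\Lambda^m=\QQ\oplus h_1\Lambda^1\oplus\dots\oplus h_m\Lambda^m$, we obtain (3).
\end{proof}

\section{The main formula}

In our recursion, the operators $e_i^\perp$ are replaced by the powers of $\partial=\partial/\partial h_k$. This is the restriction to $\Lambda^k$ of the skewing operator $p_k^\perp$. The functions $h_{\lambda_1+i}$ are replaced by the following polynomials.

\begin{definition}
Fix $\beta\ge1$. Define power series by $\phi_0(u)=(1+u)^{-\beta-1}$ and $\phi_{i+1}(u)=\int_0^u\phi_i(v)\,dv$, and put
\[
b_{i,N}=[z^N]\,\phi_i\bigl(H(z)-1\bigr)\in\Lambda^k .
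\]
For $N\ge0$, the operator $B^{(\beta)}_N$ on $\Lambda^k$ is
\begin{equation}\label{defB}
B^{(\beta)}_N=\sum_{i\ge0}(-1)^i\,b_{i+1,\,N+(i+1)k}\;\partial^i .
\end{equation}
\end{definition}

The sum is finite on every polynomial. Note that $b_{0,N}=g^{(\beta+1)}_N$, and that $b_{1,N}=-g^{(\beta)}_N/\beta$ for $N\ge1$.

\begin{theorem}\label{main}
Let $\beta\ge1$ and $\ell\ge0$. For every $f\in\Lambda^k$ and every $N\ge0$ with $N>\ell-k$,
\begin{equation}\label{maineq}
B^{(\beta)}_Nf\in I^{(\beta)}_\ell\qquad\text{and}\qquad
\partial\,B^{(\beta)}_Nf=g^{(\beta+1)}_N\,f .
\end{equation}
Moreover, $\partial\, I^{(\beta)}_\ell=I^{(\beta+1)}_{\ell-k}$.
\end{theorem}

\begin{example}
Let $k=2$, $\ell=3$ and $\beta=1$. Then $g^{(2)}_2=3h_1^2-2h_2$ belongs to $I^{(2)}_1$, and
\[
b_{1,4}=-h_1^4+3h_2h_1^2-h_2^2,\qquad
b_{2,6}=\tfrac16h_1^6-h_2h_1^4+\tfrac32h_2^2h_1^2-\tfrac13h_2^3 .
\]
Therefore
\[
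B^{(1)}_2h_2=b_{1,4}\,h_2-b_{2,6}=-\tfrac23h_2^3+\tfrac32h_2^2h_1^2-\tfrac16h_1^6 ,
\]
whose image under $\partial$ is $g^{(2)}_2h_2$. It vanishes in $R^{3,2}$, where $h_2^3$, $h_2^2h_1^2$ and $h_1^6$ are respectively $1$, $1$ and $5$ times the class of a point.
\end{example}

\noindent\emph{Proof of Theorem~\ref{main}.}
The two assertions in \eqref{maineq} are proved in Section~\ref{sectinv} (Lemma~\ref{member} and Proposition~\ref{cancel}). They imply that $\partial I^{(\beta)}_\ell\supseteq I^{(\beta+1)}_{\ell-k}$. Conversely, we have
\[
g^{(\beta)}_N=\sum_{i=0}^kh_i\,g^{(\beta+1)}_{N-i}
\qquad\text{and}\qquad
\partial g^{(\beta)}_N=-\beta\,g^{(\beta+1)}_{N-k},
\]
where $h_0=1$ and terms of negative index are zero. For $N>\ell$, both polynomials lie in $I^{(\beta+1)}_{\ell-k}$. The Leibniz rule then gives the opposite inclusion. \hfill$\square$

\medskip
Let $F_j\subseteq R^{\ell,k}$ be the image of the polynomials of degree less than $j$ in $h_k$. Thus $F_0=0$ and $F_1=R^{\ell,k,k-1}$.

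\begin{corollary}\label{iterate}
If $jk>\ell$, then $F_j=R^{\ell,k}$. If $0\le jk\le\ell$, the following hold.
\begin{enumerate}
\item $\partial^j$ induces a linear isomorphism $R^{\ell,k}/F_j\to R^{(j+1)}_{\ell-jk}$, which lowers degrees by $jk$.
\item The monomials $h_k^jh_\mu$ with $\mu\subseteq(k^{\ell-jk})$ form a basis of $R^{\ell,k}/F_j$.
\item $\Hilb(R^{\ell,k}/F_j,q)=q^{jk}\qbin{k+\ell-jk}{k}$. This is the generating function of the $\lambda\in P^{\ell,k}$ with at least $j$ parts equal to $k$.
\item In the lexicographic order with $h_k>\dots>h_1$, the monomial $h_k^jh_\mu$ is a leading monomial of $I^{(1)}_\ell$ if and only if $h_\mu$ is a leading monomial of $I^{(j+1)}_{\ell-jk}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\partial^j$ is surjective on $\Lambda^k$, and its kernel consists of the polynomials of degree less than $j$ in $h_k$. By Theorem~\ref{main}, $\partial^jI^{(1)}_\ell=I^{(j+1)}_{\ell-jk}$ for $j\le\lfloor\ell/k\rfloor+1$. This proves the first assertion and (1).

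Since $\partial^j(h_k^jh_\mu)$ is a nonzero multiple of $h_\mu$, statements (2) and (3) follow from Lemma~\ref{hilb} and Lemma~\ref{width}(2). For (4), observe that $\partial^j$ kills a polynomial whose leading monomial is not divisible by $h_k^j$, and otherwise divides the leading monomial by $h_k^j$.
\end{proof}

\begin{example}
For $k=\ell=3$ we have $I^{(2)}_0=(h_1,h_2,h_3)$. The leading monomials divisible by $h_3$ are thus the multiples of $h_3h_1$, $h_3h_2$ and $h_3^2$. This agrees with the machine computation in \cite{P}.
\end{example}

\begin{remark}
Conjecture H is true for $k=2$. Indeed, $F_{j+1}/F_j$ is then spanned by the monomials $h_2^jh_1^b$, which have distinct degrees. By Corollary~\ref{iterate}(3), such a monomial is nonzero in $F_{j+1}/F_j$ exactly when $(2^j,1^b)\in P^{\ell,2}$.
\end{remark}

\section{The counterexamples}

We take $m=\min(k,\ell)$ in \eqref{families}, so that both families are indexed by $P^{\ell,k}$ and are predicted to be bases of $R^{\ell,k}$. We call them the \emph{$h$-family} and the \emph{Schur family}.

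Corollary~\ref{iterate} allows us to replace $\ell$ by its remainder $n$ modulo $k$, at the cost of increasing $\beta$. We first describe the resulting ring using $n$ generators. Fix $\beta\ge1$ and $2\le n\le k$, and put
\[
G(z)=\sum_{N=0}^ng^{(\beta)}_Nz^N,\qquad
G(z)^{-1/\beta}=\sum_{N\ge0}\tilde h_Nz^N .
\]
Both series have coefficients in $\Lambda^n$, and $\tilde h_N=h_N$ for $1\le N\le n$. Let $\tilde I\subseteq\Lambda^n$ be the ideal generated by the $\tilde h_N$ with $N>k$.

\begin{lemma}\label{elim}
The inclusion $\Lambda^n\subseteq\Lambda^k$ induces an isomorphism $\Lambda^n/\tilde I\to R^{(\beta)}_n$. Furthermore,
\begin{equation}\label{deriv}
\frac{\partial\tilde h_N}{\partial h_n}=[z^{N-n}]\,G(z)^{-1-1/\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Modulo $I^{(\beta)}_n$ we have $H^{-\beta}=G$, and so $H=G^{-1/\beta}$. That is, $\tilde h_N\equiv h_N$ for $N\le k$ and $\tilde h_N\equiv0$ for $N>k$. The map is thus well defined and surjective. The substitution $h_N\mapsto\tilde h_N$, for $N\le k$, sends $H^{-\beta}$ to $G$ modulo $\tilde I$, and so it induces an inverse. Formula \eqref{deriv} follows from $\partial G/\partial h_n=-\beta z^n$.
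\end{proof}

The conjectures fail because the series in \eqref{deriv} has gaps.

\begin{lemma}\label{gap}
Let $a\ge1$ and $0\le u\le n$. The coefficient of $z^{(a-1)(n+1)+u}$ in $G(z)^{-1-1/\beta}$ has excess at least $u-a(\beta-1)-2$.
\end{lemma}

\begin{proof}
Put $H_n=1+h_1z+\dots+h_nz^n$. The monomials of $[z^t]H_n^{d}$ have degree $t$ and at most $d$ factors, so their excess is at least $t-d$.

Since $G\equiv H_n^{-\beta}$ modulo $z^{n+1}$, we can write $H_n^\beta G=1+z^{n+1}T(z)$. Here
\[
[z^t]T=\sum_{N=0}^ng^{(\beta)}_N\,[z^{n+1+t-N}]H_n^\beta ,
\]
which has excess at least $t-(\beta-1)$. Now
\[
G^{-1-1/\beta}=H_n^{\beta+1}\,\bigl(1+z^{n+1}T\bigr)^{-1-1/\beta}.
\]
The coefficient in the statement is therefore a linear combination of coefficients $[z^t]H_n^{\beta+1}T^i$ with $0\le i\le a-1$ and $t\ge u$. Each of these has excess at least
\[
t-(\beta+1)-i(\beta-1)\;\ge\;u-a(\beta-1)-2. \qedhere
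\]
\end{proof}

\begin{theorem}\label{fail}
Given $k,\ell\ge1$, define $j,n,a,c$ by the Euclidean divisions
\[
\ell=jk+n\quad(0\le n<k),\qquad k+2=a(n+1)+c\quad(0\le c\le n).
\]
Suppose that $1\le r\le\min(c-aj-2,\;n+1-c)$. Then, in degree $(j+1)k+r$, the span of the $h$-family has codimension at least
\[
p(0)+p(1)+\dots+p(r-1)
\]
in $R^{\ell,k}$. If $j=0$, the same is true of the Schur family.

In particular, Conjecture H is false whenever $c>aj+2$, and Conjecture S is false whenever $\ell<k$ and $c>2$.
\end{theorem}

\begin{example}
Let $(\ell,k)=(3,5)$, so that $j=0$, $n=3$, $a=1$ and $c=3$. Then
\[
G=1-h_1z+(h_1^2-h_2)z^2-(h_1^3-2h_2h_1+h_3)z^3,
\]
and $\tilde h_6=[z^6]G^{-1}$ is the left-hand side of \eqref{rel35}. The only $3$-bounded partition of $6$ outside $P^{3,5}$ is $(3,1,1,1)$, and $h_3h_1^3$ does not occur in \eqref{rel35}. In terms of the Schur family, the same relation reads
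\[
3s^{(3)}_{33}+2s^{(3)}_{321}-2s^{(2)}_{222}-s^{(2)}_{2211}+2s^{(2)}_{21111}=0 .
\]
More generally, for $(\ell,k)=(2r+1,3r+2)$ we have $j=0$, $a=1$ and $c=r+2$. Both families then have codimension at least $p(0)+\dots+p(r-1)$ in degree $4r+2$.
\end{example}

\begin{example}
Let $(\ell,k)=(11,7)$, so that $j=1$, $n=4$, $a=1$ and $c=4$. The recursion takes us to $R^{(2)}_4$, where the only relation of degree $8$ among $h_1,\dots,h_4$ is $\tilde h_8$. By \eqref{deriv}, the coefficient of $h_4h_1^4$ in $\tilde h_8$ is $[z^4](1+z)^3=0$. It follows that $h_7h_4h_1^4$ is not in the span of the $h$-family in $R^{11,7}$.
\end{example}

\noindent\emph{Proof of Theorem~\ref{fail}.}
Let $\beta=j+1$. The hypotheses give $a\ge1$, $n\ge3$ and $r<c\le n$. Let $L$ be the set of partitions $\nu$ such that
\[
|\nu|=k+r,\qquad \nu_1=n,\qquad \len(\nu)\ge k+2-n .
\]
The last condition says that $h_{\hat\nu}$ has excess at most $r-1$. By Lemma~\ref{width}(1), every $\nu\in L$ has $w(\nu)>n$.

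Subtracting $1$ from each part of $\hat\nu$ gives a partition $\sigma$ of size at most $r-1$, which determines $\nu$. Every such $\sigma$ occurs. Indeed $\sigma_1+1\le r\le n$, and since $r<c<k+2-n$,
\[
|\sigma|+\len(\sigma)\le2r-2\le k+r-n=|\hat\nu| .
\]
Hence $|L|=p(0)+\dots+p(r-1)$.

For $\nu\in L$, let $\chi_\nu$ be the linear form on $\Lambda^n$ that extracts the coefficient of $h_\nu$. We claim that $\chi_\nu$ vanishes on $\tilde I$. An element of $\tilde I$ of degree $k+r$ has the form $f=\sum_{i=1}^rf_i\,\tilde h_{k+i}$ with $\deg f_i=r-i<n$. The $f_i$ do not involve $h_n$, so \eqref{deriv} gives
\[
\frac{\partial f}{\partial h_n}=\sum_{i=1}^rf_i\,[z^{k+i-n}]\,G^{-1-1/\beta}.
\]
We have $k+i-n=(a-1)(n+1)+(c+i-1)$ and $c+i-1\le n$. By Lemma~\ref{gap}, $\partial f/\partial h_n$ has excess at least $c-aj-2\ge r$. It therefore does not contain $h_{\hat\nu}$, and $\chi_\nu(f)=0$.

By Lemma~\ref{elim}, the $\chi_\nu$ are independent linear forms on $R^{(j+1)}_n$. By Corollary~\ref{iterate}(1), the $\chi_\nu\circ\partial^j$ are then independent linear forms on the component of degree $(j+1)k+r$ of $R^{\ell,k}$. It remains to see that they vanish on the two families.

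Let $\lambda\in P^{\ell,k}$. If $\lambda$ has fewer than $j$ parts equal to $k$, then $\partial^jh_\lambda=0$. Otherwise $\lambda=(k^j,\mu)$, and $\partial^jh_\lambda$ is a multiple of $h_\mu$. Lemma~\ref{width} gives $\mu_1\le w(\mu)\le n$. Thus $h_\mu\in\Lambda^n$ and $\mu\notin L$, so that $\chi_\nu(h_\mu)=0$.

Finally, suppose that $j=0$, so that $n=\ell$, and let $\lambda\in P^{\ell,k}$. If $\lambda_1<n$, then $s^{(\lambda_1)}_\lambda$ does not involve $h_n$. If $\lambda_1=n$, then $\len(\lambda)\le k+1-n$ by Lemma~\ref{width}(1). Lemma~\ref{conseq}(2) then shows that every monomial of $s^{(n)}_\lambda$ has at most $k+1-n$ factors. In both cases $\chi_\nu(s^{(\lambda_1)}_\lambda)=0$. \hfill$\square$

\medskip
In degree $\max(k,\ell)+1$, Conjecture S can be decided for every Grassmannian. For $m\ge2$, let
\[
\varepsilon_m(N)=[z^N]\,\frac{1-z}{1-z^m}=
\begin{cases}
1&\text{if }N\equiv0\pmod m,\\
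-1&\text{if }N\equiv1\pmod m,\\
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{first}
Let $k,\ell\ge2$.
\begin{enumerate}
\item If $\ell\le k$, then each of the two families gives a basis of $R^{\ell,k}$ in degree $k+1$ if and only if $k\equiv0,-1$ or $-2\pmod{\ell+1}$.
\item If $k\le\ell$, then the Schur family gives a basis of $R^{\ell,k}$ in degree $\ell+1$ if and only if $\varepsilon_{k+1}(\ell+1)\ne\varepsilon_k(\ell+1)$.
\end{enumerate}
\end{theorem}

\begin{example}
For $(\ell,k)=(5,2)$ we have $\varepsilon_3(6)=\varepsilon_2(6)=1$, so Conjecture S fails. The corresponding relation is
\[
s^{(1)}_{111111}=5s^{(2)}_{21111}+4s^{(2)}_{2211},
\qquad\text{that is,}\qquad h_1^6=5h_2e_2^2+4h_2^2e_2 .
\]
Both sides are equal to $5s_{222}+9s_{2211}+5s_{21111}$ in $R^{5,2}$.
\end{example}

\noindent\emph{Proof of Theorem~\ref{first}.}
For (1), apply Lemma~\ref{elim} with $\beta=1$ and $n=\ell$. In degree $k+1$, the ring $R^{\ell,k}$ is the quotient of $\Lambda^\ell$ by the span of $\tilde h_{k+1}$. By Lemma~\ref{width}(3), the only $\ell$-bounded partition of $k+1$ outside $P^{\ell,k}$ is $\nu=(\ell,1^{k+1-\ell})$.

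Let $\chi_\nu$ extract the coefficient of $h_\nu$. As in the previous proof, it vanishes on both families. Both are independent in $\Lambda^\ell$, by Lemma~\ref{conseq}(3) in the case of the Schur family. In degree $k+1$, each is thus a basis of the hyperplane $\ker\chi_\nu$, and it gives a basis of the quotient exactly when $\chi_\nu(\tilde h_{k+1})\neq0$.

Setting $h_1=1$ and $h_2=\dots=h_\ell=0$ turns $G$ into $(1-(-z)^{\ell+1})/(1+z)$. By \eqref{deriv},
\[
\chi_\nu(\tilde h_{k+1})=[z^{k+1-\ell}]\;(1+z)^2\sum_{i\ge0}(i+1)(-z)^{i(\ell+1)} .
\]
This is nonzero if and only if $k+1-\ell\equiv0,1$ or $2\pmod{\ell+1}$, which proves (1).

We turn to (2). In degree $\ell+1$, the ring $R^{\ell,k}$ is the quotient of $\Lambda^k$ by the span of $g^{(1)}_{\ell+1}$. The only $k$-bounded partition of $\ell+1$ outside $P^{\ell,k}$ is $\nu=(1^{\ell+1})^{\omega(k)}$. By Lemma~\ref{width}, $\nu=(k,\dots,k,b)$ with $0\le b<k$, and in particular $\nu_1=k$. For $f=f(h_1,\dots,h_k)$ of degree $\ell+1$, put
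\[
\eta(f)=f(1,\dots,1,1)-f(1,\dots,1,0).
\]
This form vanishes on $\Lambda^{k-1}$. If $\lambda_1=k$, then $\eta(s^{(k)}_\lambda)=s^{(k)}_\lambda(1,\dots,1)$ by Lemma~\ref{conseq}(1).

The point $h_1=\dots=h_k=1$ is also given by $e_1=1$ and $e_2=\dots=e_k=0$. Hence $f(1,\dots,1)$ is the coefficient of $h_1^{\ell+1}$ in $\omega f$. By Proposition~\ref{kschur}, $s^{(k)}_\lambda(1,\dots,1)$ is therefore $1$ if $\lambda=\nu$ and $0$ otherwise. Together with Lemma~\ref{conseq}(3), this shows that the Schur family is a basis of $\ker\eta$ in degree $\ell+1$. It gives a basis of the quotient if and only if $\eta(g^{(1)}_{\ell+1})\ne0$, and
\[
\eta(g^{(1)}_{\ell+1})=[z^{\ell+1}]\left(\frac{1-z}{1-z^{k+1}}-\frac{1-z}{1-z^k}\right)=\varepsilon_{k+1}(\ell+1)-\varepsilon_k(\ell+1).
\]
This proves (2). \hfill$\square$

\begin{corollary}
Among the $M^2$ pairs $(\ell,k)$ with $1\le k,\ell\le M$, Conjecture S holds for at most $O(M\log M)$ and Conjecture H holds for at most $o(M^2)$.
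\end{corollary}

\begin{proof}
Let $m=\min(k,\ell)\ge2$. If Conjecture S holds, Theorem~\ref{first} confines $\max(k,\ell)$ to at most five residue classes, each modulo $m$ or $m+1$. Summing over $m$ gives the first bound.

If Conjecture H holds, then $c\le aj+2$ in the notation of Theorem~\ref{fail}. Fix $0<\delta<1$. At most $\delta M^2$ pairs have $k\le\delta M$. For each larger $k$, the number of $\ell\le M$ with $n\le\delta k$ is at most
\[
(\delta k+1)(M/k+1)\le2\delta M+1/\delta+1 .
\]
The remaining pairs satisfy $j<1/\delta$ and $a<3/\delta$, so that $j$, $a$ and $c$ are bounded in terms of $\delta$. Since $(j,a,c,n)$ determines $(\ell,k)$, there are only $O_\delta(M)$ of them. The total is at most $3\delta M^2+O_\delta(M)$, and $\delta$ is arbitrary.
\end{proof}

\section{The involution}\label{sectinv}

We now prove \eqref{maineq}. The first step shows that every term of $B^{(\beta)}_Nf$ is a relation.

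\begin{lemma}\label{member}
Let $\ell\ge0$ and $i\ge0$. If $N>\ell+ik$, then $b_{i+1,N}\in I^{(\beta)}_\ell$. Consequently, $B^{(\beta)}_Nf\in I^{(\beta)}_\ell$ for every $f$ and every $N\ge0$ with $N>\ell-k$.
\end{lemma}

\begin{proof}
For $i=0$, the first statement holds because $b_{1,N}=-g^{(\beta)}_N/\beta$. Let $i\ge1$. Differentiating $\phi_{i+1}(H(z)-1)$ with respect to $z$ gives
\[
N\,b_{i+1,N}=\sum_{t=1}^k t\,h_t\,b_{i,N-t}.
\]
Since $N-t>\ell+(i-1)k$, the right-hand side lies in $I^{(\beta)}_\ell$ by induction on $i$.

If $N>\ell-k$, then $N+(i+1)k>\ell+ik$ for all $i\ge0$. Every coefficient in \eqref{defB} thus lies in $I^{(\beta)}_\ell$.
\end{proof}

The second step is an integration by parts, which takes the place of the involution of \cite{BL}.

\begin{proposition}\label{cancel}
For all $f\in\Lambda^k$ and $N\ge0$, we have $\partial B^{(\beta)}_Nf=g^{(\beta+1)}_Nf$.
\end{proposition}

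\begin{proof}
Since $\partial H(z)=z^k$, we have $\partial b_{i+1,N+k}=b_{i,N}$. By the Leibniz rule, the $i$-th summand of \eqref{defB} contributes to $\partial B^{(\beta)}_Nf$ the two terms
\[
X_i=(-1)^i\,b_{i,\,N+ik}\,\partial^if
\qquad\text{and}\qquad
Y_i=(-1)^i\,b_{i+1,\,N+(i+1)k}\,\partial^{i+1}f .
\]
Only finitely many of these are nonzero. The involution that exchanges $Y_i$ and $X_{i+1}$ for every $i\ge0$ is sign-reversing. Its only fixed point is $X_0=b_{0,N}f=g^{(\beta+1)}_Nf$.
\end{proof}

\end{document}
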